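\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\bbV}{\mathbb V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\rD}{\mathrm D}
\newcommand{\pp}{\mathrm p}
\newcommand{\ee}{\mathrm e}
\newcommand{\mm}{\mathrm m}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
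\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[A short existence proof for parameterized BV-solutions]
{A short existence proof for parameterized BV-solutions\\
under discontinuous loads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knees and Zanini proved that a semilinear rate-independent system with
nonconvex energy and a load of bounded variation has normalized parameterized
BV-solutions, and that every vanishing viscosity limit is such a solution. We
give a short, self-contained proof. Its main point is that the reparameterized
velocities are uniformly integrable. One can therefore pass to the limit in the
flow rule itself, and the energy-dissipation balance follows from the classical
chain rule. The proof also shows that the convergence is uniform, and the limit
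absolutely continuous, in the energy space.
\end{abstract}

\keywords{rate-independent system; load of bounded variation; balanced
viscosity solution; Galerkin scheme; uniform integrability.}
\subjclass[2020]{Primary: 49J40, 35R05; Secondary: 34G25, 74C05.}

\maketitle

{\small\tableofcontents}

\section{Introduction}

This note concerns the rate-independent inclusion
\begin{equation}\label{eq.ris}
 0\in\partial\cR(\dot z(t))+\rD\cI(z(t))-\ell(t),\qquad z(0)=z_0,\qquad
 t\in[0,T],
\end{equation}
with a convex, positively one-homogeneous dissipation potential $\cR$, a
nonconvex energy $\cI$ and a load $\ell$ of bounded variation. Both the energy
and the load can force the state to jump, so \eqref{eq.ris} needs a weak
interpretation. Knees and Zanini \cite[Theorem 4.5]{KZ} proved that normalized
parameterized balanced viscosity solutions (BV-solutions) exist, and that every
vanishing viscosity limit is one of them. We give a short proof of both
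statements (Theorem \ref{thm.main}), including the analysis of the viscous
problem. Only textbook results are used without proof.

Let us describe the argument. The energy lives on a Hilbert space $\cZ$, the
viscosity $\bbV$ on a Hilbert space $\cV$, and $\cR$ is comparable to the norm
of a Banach space $\cX$, where $\cZ\Subset\cV\subset\cX$. The model case is
$H^1_0\Subset L^2\subset L^1$. One adds $\eps\bbV\dot z$ to \eqref{eq.ris} and
parameterizes the graph of the solution by elapsed time plus dissipated energy.
The time $\hat t_\eps$, the state $\hat z_\eps$ and the driving force
$\hat w_\eps=\ell(\hat t_\eps)-\rD\cI(\hat z_\eps)$ then obey the flow rule in
the form
\begin{equation}\label{eq.intro}
 1-\hat t_\eps'=\pp(\hat z_\eps',\hat w_\eps)
 =\langle\hat w_\eps,\hat z_\eps'\rangle,\qquad
 \pp(v,w):=\cR(v)+\|v\|_\bbV\dist_\bbV(w,\partial\cR(0)).
\end{equation}
This bounds the velocities only in $\cX$, where Lipschitz curves need not be
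differentiable. Accordingly, the proof in \cite{KZ} works with an
energy-dissipation inequality. It uses a metric derivative for $\cR$, reads the
work of the load as a Kurzweil integral, and constructs a true velocity only on
the open set $G$ where local stability fails. The opposite inequality is then
obtained separately, by difference quotients and a summation over the
components of $G$.

We observe that these steps can be omitted. The curves $\hat z_\eps$ also have
bounded length in $\cZ$, and by Ehrling's inequality \emph{a sequence bounded
in both $L^1(\cZ)$ and $L^\infty(\cX)$ is uniformly integrable in $L^1(\cV)$}.
Hence the velocities converge weakly in $L^1(\cV)$ on the whole parameter
interval, along a subsequence. A bound for the forces in $\cV^*$ confines the
states to a compact subset of $\cZ$, and so the product
$\langle\hat w_\eps,\hat z_\eps'\rangle$ converges weakly too (Lemma
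\ref{lem.compact}). Since $\pp$ is lower semicontinuous and
$\pp(v,w)\ge\langle w,v\rangle$, both identities in \eqref{eq.intro} survive in
the limit. The energy-dissipation balance is their integral. The same lemma
produces the viscous solutions from a Galerkin scheme, so we need no time
discretization, no energy-dissipation principle and no Helly theorem. As a
by-product, $\hat z_\eps$ converges uniformly in $\cZ$, the limit lies in
$W^{1,1}(0,S;\cZ)$, and the weak continuity hypothesis of \cite{KZ} on the
nonconvex part of $\cI$ can be dropped.

Much of the framework is taken from earlier work. The reparameterization method
is due to Efendiev and Mielke \cite{EM}. The contact potential $\pp$, the
description of the flow rule by $\pp(v,w)=\langle w,v\rangle$ and the
parameterization used here are due to Mielke, Rossi and Savar\'e
\cite{MRS12,MRS16}. The length estimate goes back to Mielke and Zelik
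\cite{MZ}. Time-discrete versions are in \cite{MRS16} and, for $BV$-loads, in
\cite[Proposition 2.5]{KZ}. Knees and Thomas \cite{KT} derive it for constant
loads from an approximating ordinary differential equation, and our Proposition
\ref{prop.galerkin} is a Galerkin form of the same computation. For smooth loads
it is known from \cite{MZ,MRS16} that a length bound leads to a differential
description of the limit, if one parameterizes by the arc length in $\cV$. Our
contribution is the use of Lemma \ref{lem.compact} to pass to the limit directly
in \eqref{eq.intro}. For discontinuous data and convex energies we refer to
\cite{KL,Rec}. Andreia and Meyer \cite{AM} show that the solutions of \cite{KZ}
are not stable under weak$*$ convergence of the loads; for existence they rely
on \cite{KZ}, whose proof is the only earlier one known to us. The compactness
of the set of all solutions, a separate result of \cite{KZ}, is not treated
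here.

Section \ref{s.estimates} contains the assumptions, the a priori estimate and
the compactness lemma. The viscous problem is solved in Section \ref{s.viscous},
and the main theorem is stated and proved in Section \ref{s.limit}. An appendix
records the standard facts that we use.

\section{Assumptions and estimates for a Galerkin scheme}\label{s.estimates}

The assumptions \eqref{ass.spaces}--\eqref{ass.data} below are in force
throughout. We are given separable Hilbert spaces $\cZ,\cV$ and a Banach space
$\cX$ with
\begin{equation}\label{ass.spaces}
 \cZ\Subset\cV\subset\cX,
\end{equation}
the first embedding being dense and compact and the second continuous. The
linear operators $A:\cZ\to\cZ^*$ and $\bbV:\cV\to\cV^*$ are bounded, symmetric
and elliptic. We equip $\cZ$ and $\cV$ with the equivalent Hilbert structures
\[
 \|z\|:=\langle Az,z\rangle^{1/2},\qquad (u,v):=\langle\bbV u,v\rangle,\qquad
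 |v|:=\|v\|_\bbV=(v,v)^{1/2},
\]
and we \emph{identify $\cV^*$ with $\cV$ by means of $\bbV$}. Thus
$\cZ\subset\cV\subset\cZ^*$, and $\bbV$ becomes the identity. The energies are
$\cI(z):=\frac12\|z\|^2+\cF(z)$ and $\cE(t,z):=\cI(z)-(\ell(t),z)$, where
\begin{equation}\label{ass.F}
 \cF\in C^1(\cZ;\R),\qquad \cF\ge0,\qquad
 \rD\cF:\cZ\to\cV^*\text{ is Lipschitz on bounded sets}.
\end{equation}
This follows from the hypotheses of \cite{KZ}, where $\cF\ge0$ is of class
$C^2$, $\rD\cF\in C^1(\cZ;\cV^*)$ and
$|\rD^2\cF(z)v|\le C(1+\|z\|^q)\|v\|$. The potential $\cR:\cX\to[0,\infty)$ is
convex, continuous and positively one-homogeneous, and for some $c,C>0$
\begin{equation}\label{ass.R}
 c\|x\|_\cX\le\cR(x)\le C\|x\|_\cX\qquad\text{for all }x\in\cX.
\end{equation}
The data satisfy
\begin{equation}\label{ass.data}
 \ell\in BV([0,T];\cV^*),\qquad z_0\in\cZ,\qquad \rD\cE(0,z_0)\in\cV^*.
\end{equation}
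The last condition is equivalent to $Az_0\in\cV$. Functions of bounded variation
are defined at every point. They are bounded, have one-sided limits, and are
continuous outside a countable set. On $[a,b]$ we put $f(a-):=f(a)$ and
$f(b+):=f(b)$.

We regard $\cR$ as a functional on $\cV$. The set $K:=\partial\cR(0)\subset\cV$
is closed, convex and bounded, and contains $0$. Let $P$ be the nearest point
projection onto $K$, and let
\[
 \ee(w):=\dist_\bbV(w,K)=|w-Pw|,\qquad \pp(v,w):=\cR(v)+|v|\,\ee(w).
\]
The function $\ee$ is convex and continuous, hence weakly lower semicontinuous.
For $v,w\in\cV$ and $\eps>0$, elementary convex analysis (Appendix
\ref{s.tools}) gives
\begin{gather}
 (w,v)\le\pp(v,w),\label{eq.pineq}\\
 w\in\partial\cR(v)+\eps v\quad\Longleftrightarrow\quad \eps v=w-Pw,
 \label{eq.proj}
\end{gather}
and either side of \eqref{eq.proj} implies
\begin{equation}\label{eq.contact}
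 \eps|v|=\ee(w)\le|w|,\qquad (w,v)=\cR(v)+\eps|v|^2=\pp(v,w).
\end{equation}
We also need Ehrling's inequality: for each $\eta>0$ there is $C_\eta$ with
\begin{equation}\label{eq.ehrling}
 |v|\le\eta\|v\|+C_\eta\cR(v)\qquad\text{for all }v\in\cZ.
\end{equation}

For $M>0$ and a compact interval $J$, our a priori bounds are expressed by the
sets
\begin{align*}
 B_M&:=\{\,v\in\cZ\,;\ Av\in\cV,\ |Av|\le M\,\},\\
 \cC_M(J)&:=\Big\{\,u\in W^{1,1}(J;\cZ)\,;\ u(J)\subset B_M,\
 \int_J\|u'\|\dd s\le M\,\Big\}.
\end{align*}
Since $\|v\|^2=(Av,v)$ whenever $Av\in\cV$, the set $B_M$ is bounded in $\cZ$
and
\begin{equation}\label{eq.interp}
 \|v_1-v_2\|^2\le2M|v_1-v_2|\qquad\text{for }v_1,v_2\in B_M.
\end{equation}
By \eqref{ass.F}, $\rD\cI(B_M)$ is bounded in $\cV$. A sequence that is bounded
in $\cV$ and converges in $\cZ^*$ converges weakly in $\cV$. Therefore
\begin{equation}\label{eq.closed}
 B_M\ni v_n\to v\text{ in }\cZ\quad\Longrightarrow\quad
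 v\in B_M\ \text{ and }\ \rD\cI(v_n)\wto\rD\cI(v)\text{ in }\cV.
\end{equation}

We now set up the scheme. By the spectral theorem for compact operators, $\cV$
has an orthonormal basis of eigenvectors of $A$, which is also an orthogonal
basis of $\cZ$. Let $\cZ_n$ be the span of the first $n$ of them (of all, if
$n>\dim\cV$) and $\Pi_n$ the orthogonal projection onto $\cZ_n$. Then
$\Pi_n\to\id$ pointwise in $\cV$ and in $\cZ$, and $A\Pi_nv=\Pi_nAv$ if
$Av\in\cV$. Let $K_n\subset\cZ_n$ and $P_n$ be defined like $K$ and $P$, for the
restriction of $\cR$ to $(\cZ_n,|\cdot|)$. The sets $K_n$ are bounded uniformly
in $n$, because $\cR\le C|\cdot|$. Extending $\ell$ by its values at $0$ and $T$
and mollifying, we find $\ell_n\in C^1([0,T];\cV)$ with
\[
 \sup|\ell_n|\le\sup|\ell|,\qquad \int_0^T|\dot\ell_n|\dd t\le\Var\ell,\qquad
 \ell_n\to\ell\ \text{ almost everywhere}.
\]
The Galerkin scheme is the following ordinary differential equation in $\cZ_n$:
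\begin{equation}\label{eq.galerkin}
 \eps\dot z_n=(\id-P_n)\Pi_nw_n,\qquad w_n:=\ell_n-\rD\cI(z_n),\qquad
 z_n(0)=\Pi_nz_0.
\end{equation}
By \eqref{eq.proj} and \eqref{eq.contact}, applied in $\cZ_n$, its solutions
satisfy $\eps|\dot z_n|\le|w_n|$ and
\begin{equation}\label{eq.galerkin2}
 (w_n-\eps\dot z_n,v)\le\cR(v)\quad\text{for all }v\in\cZ_n,\qquad
 \cR(\dot z_n)+\eps|\dot z_n|^2=(w_n,\dot z_n).
\end{equation}

\begin{proposition}\label{prop.galerkin}
There is $M>0$ such that, for all $\eps>0$ and $n\in\N$, problem
\eqref{eq.galerkin} has a solution $z_n\in C^1([0,T];\cZ_n)\cap\cC_M([0,T])$.
\end{proposition}

\begin{proof}
We write $z,w$ for $z_n,w_n$. All constants are independent of $\eps$ and $n$.

\emph{Energy estimate.} The Picard--Lindel\"of theorem gives a local solution.
We integrate the identity in \eqref{eq.galerkin2}, treating the term
$(\ell_n,\dot z)$ by parts:
\[
 \tfrac12\|z(t)\|^2+\int_0^t\cR(\dot z)\dd r
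 \le\cI(\Pi_nz_0)+\big(2\sup|\ell|+\Var\ell\big)\max_{[0,t]}|z|
 \le C+C\max_{[0,t]}\|z\|.
\]
Hence $\|z\|\le\rho$ for a constant $\rho$, the solution exists on $[0,T]$, and
$\int_0^T\cR(\dot z)\dd t\le C$. Let $L$ be a Lipschitz constant of
$\rD\cF:\cZ\to\cV$ on the ball of radius $\rho$.

\emph{Length estimate.} The functions $w$ and
$\nu:=\dist(\Pi_nw,K_n)=\eps|\dot z|$ are Lipschitz in time. The gradient of
$\frac12\dist(\cdot,K_n)^2$ on $\cZ_n$ is $\id-P_n$, so
$\nu\dot\nu=(\dot w,\eps\dot z)$ almost everywhere. Where $\dot z\ne0$, this
gives
\[
 \dot\nu=\frac{(\dot w,\dot z)}{|\dot z|}
 \le|\dot\ell_n|+L\|\dot z\|-\frac{\|\dot z\|^2}{|\dot z|}.
\]
Young's inequality and \eqref{eq.ehrling} with $\eta=1/(L+1)$ show that
\[
 \frac{\|\dot z\|^2}{|\dot z|}\ge2(L+1)\|\dot z\|-(L+1)^2|\dot z|
 \ge(L+1)\|\dot z\|-C\cR(\dot z).
\]
Consequently
\begin{equation}\label{eq.length}
 \dot\nu+\|\dot z\|\le|\dot\ell_n|+C\cR(\dot z).
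\end{equation}
This also holds almost everywhere on $\{\dot z=0\}$, where $\nu$ attains its
minimum and so $\dot\nu=0$. Moreover,
$\nu(0)\le|w(0)|\le\sup|\ell|+|Az_0|+|\rD\cF(\Pi_nz_0)|\le C$. Integrating
\eqref{eq.length} therefore bounds $\max\nu$ and $\int_0^T\|\dot z\|\dd t$.
Finally $|\Pi_nw|\le\nu+C$, so $Az=\Pi_n(\ell_n-\rD\cF(z))-\Pi_nw$ is bounded in
$\cV$.
\end{proof}

The next lemma serves for both limits, $n\to\infty$ and $\eps\to0$.

\begin{lemma}\label{lem.compact}
Let $u_n\in\cC_M(J)$ satisfy $\cR(u_n')\le N$ almost everywhere, with $N$
independent of $n$. Then there is $u\in\cC_M(J)$ such that the following holds
along a subsequence.
\begin{enumerate}
\item[(a)] $u_n\to u$ in $C(J;\cZ)$, $u_n'\wto u'$ in $L^1(J;\cV)$, and
$\rD\cI(u_n(s))\wto\rD\cI(u(s))$ in $\cV$ for every $s\in J$.
\item[(b)] If $g_n:J\to[0,\infty)$ are measurable, uniformly bounded and tend to
$0$ almost everywhere, then $\int_Jg_n|u_n'|\dd s\to0$.
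\item[(c)] Let $f_n:J\to\cV$ be measurable and uniformly bounded, with
$f_n\to f$ almost everywhere. Put $w_n:=f_n-\rD\cI(u_n)$ and $w:=f-\rD\cI(u)$.
Then $\int_E(w_n,u_n')\dd s\to\int_E(w,u')\dd s$ for every measurable
$E\subset J$.
\end{enumerate}
\end{lemma}

\begin{proof}
For every measurable $g:J\to[0,1]$ and every $\eta>0$, \eqref{eq.ehrling} yields
\[
 \int_Jg\,|u_n'|\dd s\le\eta M+C_\eta N\int_Jg\dd s.
\]
This proves (b). With characteristic functions $g$, it shows that $(u_n')$ is
bounded and uniformly integrable in $L^1(J;\cV)$. In particular the $u_n$ are
equicontinuous in $\cV$, and their values lie in $B_M$, which is relatively
compact in $\cV$. By the theorems of Arzel\`a--Ascoli and Dunford ((T1) in the
appendix), a subsequence satisfies $u_n\to u$ in $C(J;\cV)$ and $u_n'\wto u'$ in
$L^1(J;\cV)$. By \eqref{eq.interp} it is a Cauchy sequence in $C(J;\cZ)$, and
\eqref{eq.closed} gives (a) and $u(J)\subset B_M$.

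Extended by $+\infty$, the norm $\|\cdot\|$ is convex and lower semicontinuous
on $\cV$. Thus $\int_J\|u'\|\dd s\le M$ by (T2). In particular
$u'=\lim_k\Pi_ku'$ in $\cZ$ almost everywhere, so $u'\in L^1(J;\cZ)$ and
$u\in\cC_M(J)$.

For (c), we have $\int_E(w,u_n')\dd s\to\int_E(w,u')\dd s$ because
$w\in L^\infty(J;\cV)$, and
\[
 \int_J|(w_n-w,u_n')|\dd s\le\int_J|f_n-f|\,|u_n'|\dd s
 +M\max_J\|\rD\cI(u_n)-\rD\cI(u)\|_{\cZ^*}.
\]
The first term tends to $0$ by (b). The second does so by (a), as
$\rD\cI:\cZ\to\cZ^*$ is Lipschitz on bounded sets.
\end{proof}

\section{Existence and uniqueness for the viscous problem}\label{s.viscous}

From now on $M$ is the constant of Proposition \ref{prop.galerkin}. We use the
same class of solutions as \cite{KZ}.

\begin{definition}
Let $\eps>0$. A \emph{viscous solution} is a function
$z\in H^1(0,T;\cV)\cap L^\infty(0,T;\cZ)$ with $z(0)=z_0$ and
\begin{equation}\label{eq.viscous}
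 \ell-\rD\cI(z)\in\partial\cR(\dot z)+\eps\dot z\qquad
 \text{almost everywhere in }(0,T).
\end{equation}
\end{definition}

\begin{proposition}\label{prop.viscous}
For each $\eps>0$ there is exactly one viscous solution $z_\eps$. It belongs to
$\cC_M([0,T])\cap W^{1,\infty}(0,T;\cV)$.
\end{proposition}

\begin{proof}
\emph{Existence.} The Galerkin solutions satisfy $\eps|\dot z_n|\le|w_n|\le C$.
As $\eps$ is fixed, Lemma \ref{lem.compact} applies with $f_n=\ell_n$. Let
$z\in\cC_M([0,T])$ be the limit, $w:=\ell-\rD\cI(z)$ and $\xi:=w-\eps\dot z$.
Then $z(0)=z_0$. By part (a) and dominated convergence,
$(w_n-\eps\dot z_n,v)\wto(\xi,v)$ in $L^1(0,T)$ for every $v\in\cV$. For
$v\in\bigcup_k\cZ_k$, the inequality in \eqref{eq.galerkin2} thus gives
$(\xi,v)\le\cR(v)$ almost everywhere. Using a countable dense set of such $v$,
we obtain $\xi\in K$ almost everywhere. The identity in \eqref{eq.galerkin2},
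(T2) and part (c) give
\[
 \int_0^T\big(\cR(\dot z)+\eps|\dot z|^2\big)\dd t\le\int_0^T(w,\dot z)\dd t,
 \qquad\text{that is,}\qquad
 \int_0^T\big(\cR(\dot z)-(\xi,\dot z)\big)\dd t\le0.
\]
The last integrand is nonnegative since $\xi\in K$, so it vanishes almost
everywhere. By \eqref{eq.subdiff} this means $\xi\in\partial\cR(\dot z)$, which
is \eqref{eq.viscous}. By \eqref{eq.contact}, $\eps|\dot z|\le|w|\le C$.

\emph{Uniqueness.} This is the usual Gronwall argument, as in
\cite[Proposition 3.3]{KZ}. Let $y$ be the difference of two viscous solutions.
As $K$ is bounded, \eqref{eq.viscous} implies $Ay\in L^2(0,T;\cV)$. Letting
$n\to\infty$ in $\frac12\|\Pi_ny(t)\|^2=\int_0^t(\Pi_nAy,\dot y)\dd r$, and then
using \eqref{ass.F} and the monotonicity of $\partial\cR$, we find for almost
all $t$
\[
 \tfrac12\|y(t)\|^2=\int_0^t(Ay,\dot y)\dd r
 \le\int_0^t\big(C\|y\|\,|\dot y|-\eps|\dot y|^2\big)\dd r
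 \le\frac{C^2}{4\eps}\int_0^t\|y\|^2\dd r.
\]
Hence $y=0$.
\end{proof}

\section{The vanishing viscosity limit}\label{s.limit}

Let $w_\eps:=\ell-\rD\cI(z_\eps)$. Following \cite{MRS16,KZ}, we set
\[
 s_\eps(t):=t+\int_0^t\pp(\dot z_\eps,w_\eps)\dd r,\qquad S_\eps:=s_\eps(T).
\]
By \eqref{eq.contact} and Proposition \ref{prop.viscous} we have
$0\le\pp(\dot z_\eps,w_\eps)=(w_\eps,\dot z_\eps)\le C|\dot z_\eps|$, with $C$
independent of $\eps$. So $s_\eps:[0,T]\to[0,S_\eps]$ is increasing and
bi-Lipschitz, and $T\le S_\eps\le T+CM$. Let $\hat t_\eps$ be its inverse,
extended by the value $T$ to $[0,\infty)$, and put
\[
 \hat z_\eps:=z_\eps\circ\hat t_\eps,\qquad
 \hat\ell_\eps:=\ell\circ\hat t_\eps,\qquad
 \hat w_\eps:=w_\eps\circ\hat t_\eps.
\]
Length does not depend on the parameterization, so
$\hat z_\eps\in\cC_M([0,S])$ for every $S>0$. Since $\pp$ is one-homogeneous in
its first argument, \eqref{eq.contact} turns into
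\begin{equation}\label{eq.param}
 1-\hat t_\eps'=\pp(\hat z_\eps',\hat w_\eps)=(\hat w_\eps,\hat z_\eps'),\qquad
 \hat t_\eps'\,\ee(\hat w_\eps)=\eps|\hat z_\eps'|
 \qquad\text{a.e.\ in }(0,S_\eps).
\end{equation}
In particular $0\le\hat t_\eps'\le1$ and $\cR(\hat z_\eps')\le1$ almost
everywhere in $(0,\infty)$. Along a sequence $\eps_n\to0$ we write the index $n$
in place of $\eps_n$.

\begin{proposition}\label{prop.limit}
Every sequence $\eps_n\to0$ has a subsequence along which $S_n\to S\ge T$ and,
on $[0,S]$,
\begin{enumerate}
\item[(a)] $\hat t_n\to\hat t$ uniformly and weakly$*$ in $W^{1,\infty}$, where
$\hat t(0)=0$, $\hat t(S)=T$ and $\hat t'\ge0$;
\item[(b)] $\hat z_n\to\hat z\in\cC_M([0,S])$, with all conclusions of Lemma
\ref{lem.compact};
\item[(c)] $\hat\ell_n(s)\to\hat\ell(s)$ in $\cV^*$ for every $s$, where
$\Var\hat\ell\le\Var\ell$.
\end{enumerate}
Moreover, for each $t\in[0,T]$ there is $\sigma_t\in\hat t^{-1}(t)$ such that,
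for $s\in\hat t^{-1}(t)$,
\begin{equation}\label{eq.load}
 \hat\ell(s)=\begin{cases}\ell(t-)&\text{if }s<\sigma_t,\\
 \ell(t+)&\text{if }s>\sigma_t,\end{cases}
 \qquad\quad \hat\ell(\sigma_t)\in\{\ell(t-),\ell(t),\ell(t+)\}.
\end{equation}
\end{proposition}

\begin{proof}
The preceding bounds and Lemma \ref{lem.compact} give $S_n\to S$, (a) and (b);
note that $|\hat t_n(S)-T|\le|S-S_n|$. Let $\Theta$ be the countable set of
discontinuities of $\ell$. By a diagonal argument we may assume, for every
$t\in\Theta$, that $s_n(t)$ converges to some $\sigma_t\in[0,S]$ and that the
sign ($-$, $0$ or $+$) of $\hat t_n(\sigma_t)-t$ is eventually constant. From
$|\hat t_n(\sigma_t)-t|\le|\sigma_t-s_n(t)|$ we get $\hat t(\sigma_t)=t$.

Let $s\in[0,S]$ and $t:=\hat t(s)=\lim\hat t_n(s)$. If $t\notin\Theta$, then
$\hat\ell_n(s)\to\ell(t)$, and any $\sigma_t\in\hat t^{-1}(t)$ will do. Let
$t\in\Theta$. If $s<\sigma_t$, then eventually $s<s_n(t)$, hence
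$\hat t_n(s)<t$, and so $\hat\ell_n(s)\to\ell(t-)$. If $s>\sigma_t$, then $t<T$
because $s_n(T)\to S$, and in the same way $\hat\ell_n(s)\to\ell(t+)$. If
$s=\sigma_t$, the constant sign gives convergence to one of the three values in
\eqref{eq.load}. Finally, the bound $\Var\hat\ell_n\le\Var\ell$ passes to
pointwise limits.
\end{proof}

Given $\hat\ell\in BV([0,S];\cV^*)$ and a curve $\hat z$ along which $\rD\cI$
takes values in $\cV^*$, we write
\begin{gather*}
 \hat w:=\hat\ell-\rD\cI(\hat z),\qquad
 G:=\{\,s\in[0,S]\,;\ \mm(s)>0\,\},\\
 \mm(s):=\min\big\{\,\ee\big(f-\rD\cI(\hat z(s))\big)\,;\
 f\in\{\hat\ell(s-),\hat\ell(s),\hat\ell(s+)\}\,\big\}.
\end{gather*}

\begin{theorem}\label{thm.main}
Assume \eqref{ass.spaces}--\eqref{ass.data}. There are $S>0$ and functions
\[
 \hat t\in W^{1,\infty}(0,S),\qquad \hat z\in W^{1,1}(0,S;\cZ),\qquad
 \hat\ell\in BV([0,S];\cV^*)\ \text{ of the form \eqref{eq.load}},
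\]
with $\hat t(0)=0$, $\hat t(S)=T$, $\hat z(0)=z_0$ and the following properties.
\begin{enumerate}
\item[(i)] Almost everywhere in $(0,S)$,
\begin{gather}
 \hat t'\ge0,\qquad \hat t'\,\ee(\hat w)=0,\label{eq.compl}\\
 \hat t'+\cR(\hat z')+|\hat z'|\,\ee(\hat w)=1.\label{eq.norm}
\end{gather}
\item[(ii)] The function $\cI(\hat z)$ is absolutely continuous, and for every
$s\in[0,S]$
\begin{equation}\label{eq.edb}
 \cI(\hat z(s))+\int_0^s\big(\cR(\hat z')+|\hat z'|\,\ee(\hat w)\big)\dd r
 =\cI(z_0)+\int_0^s(\hat\ell,\hat z')\dd r.
\end{equation}
\item[(iii)] The curve $\hat z$ is Lipschitz in $\cX$, and $\rD\cI(\hat z)$ is
bounded and weakly continuous in $\cV^*$.
\item[(iv)] The set $G$ is open in $[0,S]$ and
$\hat z\in W^{1,\infty}_{\mathrm{loc}}(G;\cV)$. Moreover, $\hat t'=0$ almost
everywhere in $G$ and $\ee(\hat w)=0$ almost everywhere outside $G$.
\end{enumerate}
Every vanishing viscosity limit is such a tuple. More precisely, suppose that
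$\eps_n\to0$, $S_n\to S$ and
$(\hat t_n,\hat z_n,\hat\ell_n)(s)\wto(\hat t,\hat z,\hat\ell)(s)$ in
$\R\times\cZ\times\cV^*$ for every $s\in[0,S]$. Then
$(S,\hat t,\hat z,\hat\ell)$ has all the above properties, and
$\hat z_n\to\hat z$ in $C([0,S];\cZ)$.
\end{theorem}

\begin{proof}
Proposition \ref{prop.limit} applies to every subsequence, and pointwise weak
limits are unique. It therefore suffices to prove (i)--(iv) for a limit as in
that proposition. For every $s$ we then have $\hat w_n(s)\wto\hat w(s)$ in
$\cV$. As $\ee$ is weakly lower semicontinuous, the uniformly bounded functions
\[
 g_n:=\max\{\ee(\hat w)-\ee(\hat w_n),0\}
\]
tend to $0$ pointwise. Fix $0\le a<b<S$. For large $n$, \eqref{eq.param} holds
almost everywhere in $(a,b)$.

\emph{Complementarity.} Since $\ee(\hat w)\le\ee(\hat w_n)+g_n$ and
$0\le\hat t_n'\le1$,
\[
 0\le\int_a^b\hat t'\,\ee(\hat w)\dd s=\lim_n\int_a^b\hat t_n'\,\ee(\hat w)\dd s
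 \le\lim_n\int_a^b\big(\eps_n|\hat z_n'|+g_n\big)\dd s=0.
\]
This proves \eqref{eq.compl}.

\emph{Normalization.} In the same way, \eqref{eq.param} gives
$\pp(\hat z_n',\hat w)\le(\hat w_n,\hat z_n')+g_n|\hat z_n'|$. We use, in this
order, (T2), parts (b) and (c) of Lemma \ref{lem.compact}, and \eqref{eq.pineq}:
\[
 \int_a^b\pp(\hat z',\hat w)\dd s\le\liminf_n\int_a^b\pp(\hat z_n',\hat w)\dd s
 \le\lim_n\int_a^b(\hat w_n,\hat z_n')\dd s
 =\int_a^b(\hat w,\hat z')\dd s\le\int_a^b\pp(\hat z',\hat w)\dd s.
\]
So all terms are equal. By \eqref{eq.param}, the middle one is
$\int_a^b(1-\hat t')\dd s$. As $a$ and $b$ are arbitrary,
\begin{equation}\label{eq.flow}
 1-\hat t'=\pp(\hat z',\hat w)=(\hat w,\hat z')\qquad
 \text{almost everywhere in }(0,S).
\end{equation}
The first identity is \eqref{eq.norm}.

\emph{Energy-dissipation balance.} Since $\cI\in C^1(\cZ)$ and
$\hat z\in W^{1,1}(0,S;\cZ)$, the function $\cI(\hat z)$ is absolutely
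continuous, with derivative $(\hat\ell-\hat w,\hat z')$. Integrating the second
identity in \eqref{eq.flow} gives \eqref{eq.edb}.

\emph{Regularity.} Assertion (iii) follows from $\cR(\hat z')\le1$ with
\eqref{ass.R}, and from $\hat z([0,S])\subset B_M$ with \eqref{eq.closed}. For
(iv), let $r_k\to s$ and
$f_k\in\{\hat\ell(r_k-),\hat\ell(r_k),\hat\ell(r_k+)\}$. Every subsequence of
$(f_k)$ has a further subsequence that converges to $\hat\ell(s-)$,
$\hat\ell(s)$ or $\hat\ell(s+)$. By (iii) and the weak lower semicontinuity of
$\ee$, it follows that $\mm$ is lower semicontinuous. Hence $G$ is open, and
$\mm$ has a positive lower bound on each compact subset of $G$. Outside a
countable set we have $\mm=\ee(\hat w)$. Thus $\ee(\hat w)=0$ almost everywhere
outside $G$, while \eqref{eq.compl} and \eqref{eq.norm} give $\hat t'=0$ and
$|\hat z'|\le1/\mm$ almost everywhere in $G$.
\end{proof}

\begin{remark}[Comparison with the statement in \cite{KZ}]
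Theorem \ref{thm.main} contains \cite[Theorem 4.5]{KZ}. The regularity asserted
there,
\[
 \hat z\in AC^\infty([0,S];\cX)\cap C([0,S];\cV)\cap BV([0,S];\cZ)\cap
 C_{\mathrm{weak}}([0,S];\cZ),
\]
follows from (iii) and $\hat z\in W^{1,1}(0,S;\cZ)$. The relations
\eqref{eq.norm} and \eqref{eq.edb} are written differently there in three
respects. First, the term $|\hat z'|\,\ee(\hat w)$ is restricted to $G$, which by
(iv) changes nothing. Second, $\cR(\hat z'(s))$ is replaced by
$\cR[\hat z'](s)=\lim_{h\searrow0}\cR\big((\hat z(s+h)-\hat z(s))/h\big)$. The
two agree wherever $\hat z$ is differentiable, hence almost everywhere. Third,
the work of the load is the Kurzweil integral
$\int_0^s\langle\hat\ell,\mathrm d\hat z\rangle$. For a tagged partition $\pi$
of $[0,s]$ we have
\[
 \sum_i\big(\hat\ell(\tau_i),\hat z(r_i)-\hat z(r_{i-1})\big)
 =\int_0^s(\hat\ell^\pi,\hat z')\dd r,\qquad
 \hat\ell^\pi:=\hat\ell(\tau_i)\ \text{ on }(r_{i-1},r_i).
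\]
Along any sequence of partitions with mesh tending to $0$, $\hat\ell^\pi$
converges to $\hat\ell$ boundedly and almost everywhere. So the
Riemann--Stieltjes integral, and with it the Kurzweil integral, exists and
equals $\int_0^s(\hat\ell,\hat z')\dd r$.

The norm of $\hat z'$ in the normalization condition is printed with the
subscript $\cV$ in the arXiv version of \cite{KZ}. It is to be read as
$\|\cdot\|_\bbV$, as in the definition of $\pp$ and in the energy balance there;
compare \cite[Definition 3.1]{KT}.
\end{remark}

\appendix

\section{Standard tools}\label{s.tools}

\subsection{The dissipation potential}
A continuous, convex and positively one-homogeneous functional $\cR$ on a Hilbert
space satisfies $\cR(v)=\max_{\zeta\in K}(\zeta,v)$, where
$K=\{\,\zeta\,;\ (\zeta,\cdot)\le\cR\,\}$, and
\begin{equation}\label{eq.subdiff}
 \xi\in\partial\cR(v)\quad\Longleftrightarrow\quad
 \xi\in K\ \text{ and }\ (\xi,v)=\cR(v).
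\end{equation}
Writing $w=Pw+(w-Pw)$ gives \eqref{eq.pineq}. For $\xi=w-\eps v$, the right-hand
side of \eqref{eq.subdiff} says that $\xi\in K$ and $(\zeta-\xi,w-\xi)\le0$ for
all $\zeta\in K$, that is, $\xi=Pw$. This proves \eqref{eq.proj} and
\eqref{eq.contact}.

If \eqref{eq.ehrling} failed for some $\eta$, there would be $v_n\in\cZ$ with
$1=|v_n|>\eta\|v_n\|+n\cR(v_n)$. By \eqref{ass.spaces}, a subsequence would
converge in $\cV$ to some $v$ with $|v|=1$ and $\cR(v)=0$. This contradicts
\eqref{ass.R}.

\subsection{Weak convergence of integrable functions}
Let $J$ be a compact interval.
\begin{enumerate}
\item[(T1)] If $(v_n)$ is bounded in $L^1(J;\cV)$ and
$\sup_n\int_E|v_n|\dd s\to0$ as the measure of $E$ tends to $0$, then a
subsequence converges weakly in $L^1(J;\cV)$. This is Dunford's theorem
\cite[Section IV.2, Theorem 1]{DU} in the case of a Hilbert space.
\item[(T2)] Let $\psi:J\times\cV\to[0,\infty]$ be measurable, and convex and
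lower semicontinuous in its second argument. Then
$v\mapsto\int_J\psi(s,v(s))\dd s$ is weakly lower semicontinuous on
$L^1(J;\cV)$. Indeed, it is convex, and strongly lower semicontinuous by Fatou's
lemma.
\end{enumerate}

\end{document}
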